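\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title{Graphs without many vertex-disjoint induced $S$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cycles through a prescribed vertex set $S$ have the Erd\H{o}s--P\'osa property, and so do holes, the induced cycles of length at least four. Kim and Kwon asked whether the same is true of $S$-holes, the holes that meet $S$.

We answer this question in the negative: a graph may have no two vertex-disjoint $S$-holes and still need arbitrarily many vertices to hit them all. We then prove that every counterexample contains the complement of a large matching as an induced subgraph in the neighborhood of a vertex of $S$. In particular, $S$-holes have the Erd\H{o}s--P\'osa property in graphs with no induced $C_4$. We also prove that $S$-holes have the half-integral Erd\H{o}s--P\'osa property in all graphs.
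\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, if a graph has no $k$ vertex-disjoint cycles, then $\mathcal{O}(k\log k)$ vertices meet all its cycles. A family of cycles has the \emph{Erd\H{o}s--P\'osa property} if every graph contains either $k$ vertex-disjoint members, or a vertex set of size bounded in terms of $k$ that meets all members. In the \emph{half-integral} version, each vertex may belong to two of the $k$ members. Odd cycles lack the Erd\H{o}s--P\'osa property, but Reed~\cite{Reed} proved that they have the half-integral version and that every counterexample contains a large Escher wall. See~\cite{RT} for a survey.

Two extensions of the Erd\H{o}s--P\'osa theorem concern us. The first is to \emph{$S$-cycles}, the cycles meeting a prescribed vertex set $S$. Kakimura, Kawarabayashi, and Marx~\cite{KKM} established the property for them, and Pontecorvi and Wollan~\cite{PW} obtained the bound $\mathcal{O}(k\log k)$. Kang, Kwon, and Lee~\cite{KKL} settled the case $k=2$: when there are no two vertex-disjoint $S$-cycles, four vertices suffice and may be needed.

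The second is to \emph{holes}, the induced cycles of length at least four. Kim and Kwon~\cite{KK} proved the property for holes and disproved it for holes of length at least $\ell$, for each $\ell\ge5$. For these long holes even the half-integral version fails. Huynh and Kwon~\cite{HK} recovered the property for $\ell=6$ in graphs with no induced $C_4$, and Kwon and Raymond~\cite{KR} studied induced subdivisions of other graphs. Recent work of Ahn and Kwon~\cite{AK} on induced packings of $S$-cycles concerns a different problem, in which edges between the cycles are forbidden and the cycles are hit by neighborhoods.

Kim and Kwon~\cite{KK} left open whether the two extensions can be combined. Call a hole an \emph{$S$-hole} if it meets $S$. In this paper, $\mu(G,S)$ is the maximum number of vertex-disjoint $S$-holes of $G$, and $\tau(G,S)$ is the minimum size of a vertex set meeting all $S$-holes. We first show that the answer is negative already for $k=2$, so the theorem of Kang, Kwon, and Lee has no induced counterpart.

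\begin{theorem}\label{thm:example}
For every $n\ge2$, there are a graph $G$ and a set $S\subseteq V(G)$ with $\mu(G,S)=1$ and $\tau(G,S)\ge n/2$.
\end{theorem}

The example uses the \emph{cocktail party graph} $K_{n\times2}$, the complement of a perfect matching on $2n$ vertices. Our main result is that this graph is unavoidable.

\begin{theorem}\label{thm:integral}
There is a function $f$ such that for all positive integers $k,t$, every graph $G$, and every $S\subseteq V(G)$, one of the following holds.
\begin{enumerate}[(1)]
\item $\mu(G,S)\ge k$.
\item $\tau(G,S)\le f(k,t)$.
\item The neighborhood of some vertex of $S$ contains an induced $K_{t\times2}$.
\end{enumerate}
\end{theorem}

Thus $S$-holes have the Erd\H{o}s--P\'osa property in graphs of bounded clique number and, as $K_{2\times2}=C_4$, in graphs with no induced $C_4$. Apart from the bounds, the latter statement contains both extensions above. For $S$-cycles, subdivide every edge. For holes, take $S=V(G)$ and first delete a maximal family of disjoint induced $4$-cycles.

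Unlike long holes, $S$-holes need no restriction on the graph once each vertex may be used twice.

\begin{theorem}\label{thm:half}
There is a function $g$ such that for every positive integer $k$, every graph $G$, and every $S\subseteq V(G)$, either $G$ has $k$ distinct $S$-holes with every vertex in at most two of them, or $\tau(G,S)\le g(k)$.
\end{theorem}

Our proofs use Ramsey's theorem repeatedly, so $f$ and $g$ are very large. They do not improve the known bounds for $S$-cycles or for holes.

Here is the strategy for Theorems~\ref{thm:integral} and~\ref{thm:half}. A cycle through $s\in S$ can be rerouted freely, but a hole through $s$ has to stay away from the neighbors of $s$. So each hole has its own forbidden set, and these sets are too large to delete. We first find many vertices of $S$, each lying on a bundle of holes that are spread out outside a common core. We arrange that these holes cross the forbidden sets only a bounded number of times. They can then be cut into boundedly many pieces that may be rerouted along one another, which gives Theorem~\ref{thm:half}. For Theorem~\ref{thm:integral}, we go on to arrange that the forbidden sets meet each hole in at most six vertices outside its core. The remaining configuration yields either many disjoint $S$-holes or a cocktail party graph.

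Section~\ref{sec:prelim} contains definitions and the known results that we use. Section~\ref{sec:example} proves Theorem~\ref{thm:example}, and Section~\ref{sec:basic} collects basic lemmas. The rest proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:regular} constructs a regular system of bundles.
\item Section~\ref{sec:half} turns a regular system into a half-integral packing.
\item Section~\ref{sec:tame} turns a regular system into a tame one.
\item Section~\ref{sec:final} finds disjoint $S$-holes in a tame system.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For a vertex set $D$ of a graph, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$, and $N[D]=D\cup N(D)$. A vertex set is \emph{connected} if it induces a connected graph. \emph{Disjoint} means vertex-disjoint, and we sometimes identify a subgraph with its vertex set. A list of subgraphs is \emph{half-integral} if every vertex lies in at most two of its members. The subpath of a path $P$ between $x$ and $y$ is denoted by $xPy$. Vertices of a path or cycle are \emph{consecutive} if they form an empty or connected subset of it.

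\subsection{Rooted graphs and ears}

A \emph{rooted graph} is a pair $(G,S)$ with $S\subseteq V(G)$. It is \emph{$t$-restricted} if no vertex of $S$ has an induced $K_{t\times2}$ in its neighborhood. Induced subgraphs of $G$ are rooted at the vertices of $S$ that they contain.

For a vertex $s$, let $F(s)=V(G)\setminus N[s]$. An \emph{$s$-ear} is a path whose ends are distinct non-adjacent neighbors of $s$ and whose internal vertices lie in $F(s)$. We use the following facts without comment; the first two underlie the chordality criterion of Lekkerkerker and Boland~\cite{LB}.
\begin{itemize}
\item If $C$ is a hole through $s$, then $C-s$ is an $s$-ear. If $Q$ is an $s$-ear, then a shortest path between its ends in $G[V(Q)]$ forms a hole with $s$.
\item If a connected set $D\subseteq F(s)$ has two non-adjacent neighbors in $N(s)$, then they are the ends of an $s$-ear with interior in $D$.
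\item If $N(D)$ is a clique, then every hole meeting $D$ lies in $N[D]$ and has at most two vertices outside $D$.
\end{itemize}

\subsection{Havens and known results}

A \emph{haven of order $h$} in a graph $H$ assigns to each $Z\subseteq V(H)$ with $\abs Z<h$ the vertex set $\beta(Z)$ of a component of $H-Z$, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$. Such a haven defines a tangle of order $\lfloor h/3\rfloor$. The grid theorem for tangles therefore gives the following, where the $R_i$ and $K_j$ are the rows and columns of a grid minor.

\begin{theorem}[Robertson and Seymour~\cite{GM10}; see also~\cite{RST}]\label{thm:grid}
For every $q$ there is $h$ with the following property. If $\beta$ is a haven of order at least $h$ in $H$, then $H$ has disjoint connected sets $R_1,\dots,R_q$ and disjoint connected sets $K_1,\dots,K_q$ such that every $R_i$ meets every $K_j$, and $R_i\subseteq\beta(Z)$ whenever $\abs Z<q$ and $R_i\cap Z=\emptyset$.
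\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{GM13}]\label{thm:link}
Let $T$ be a set of $2q$ vertices of a graph $H$, and let $B_1,\dots,B_{3q}$ be disjoint connected sets, any two of which are joined by an edge. Suppose that for every set $Y$ of fewer than $2q$ vertices, each $B_i$ disjoint from $Y$ lies in a component of $H-Y$ that meets $T$. Then for every partition of $T$ into pairs, there are $q$ disjoint paths joining these pairs.
\end{theorem}

\begin{theorem}[Kakimura, Kawarabayashi, and Marx~\cite{KKM}]\label{thm:scycle}
For every $k$ there is $z$ such that every rooted graph has $k$ disjoint $S$-cycles or a set of at most $z$ vertices meeting all $S$-cycles.
\end{theorem}

We also use Ramsey's theorem for pairs and for triples, and its bipartite version: if $A$ and $B$ are large enough, then every coloring of $A\times B$ with a given number of colors is constant on $A'\times B'$ for some large $A'\subseteq A$ and $B'\subseteq B$.

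\section{An example showing that boundedly many vertices are not sufficient}\label{sec:example}

The example is built on the familiar grid with pairwise crossing terminal pairs~\cite{GVY}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take the $n\times n$ grid, where $(i,j)$ is the vertex in row $i$ and column $j$. Add a copy of $K_{n\times2}$ with non-adjacent pairs $a_1b_1,\dots,a_nb_n$. Join $a_i$ to $(i,1)$ and $b_i$ to $(n+1-i,n)$. Finally add a clique $S$ of $n$ vertices, and join each of them to every $a_i$ and every $b_i$. Call the resulting graph $G$.

For $s\in S$, the set $F(s)$ is the vertex set of the grid, and the only non-adjacent pairs in $N(s)$ are the pairs $a_ib_i$. So every $S$-hole contains $a_i$, $b_i$, and a path of the grid from $(i,1)$ to $(n+1-i,n)$, for some $i$. For two different values of $i$, the ends of these paths alternate around the outer face of the grid, so the paths meet. Hence any two $S$-holes meet.

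Let $Z$ be a set of fewer than $n/2$ vertices. Let $T_i$ consist of $a_i$, $b_i$, and rows $i$ and $n+1-i$. No vertex lies in more than two of the sets $T_i$, so $Z$ avoids some $T_i$. It also avoids some column and some $s\in S$. The union of $T_i$ and this column contains an $s$-ear. Thus $G-Z$ has an $S$-hole.
\end{proof}

\section{Basic lemmas for Theorems~\ref{thm:integral} and~\ref{thm:half}}\label{sec:basic}

\subsection{Free sets}

Let $\beta$ be a haven of order $h$ in a graph $H$. A set $U\subseteq V(H)$ is \emph{free} for $\beta$ if $\abs{U\setminus\beta(Z)}\le\abs Z$ for every $Z$ with $\abs Z<h$. Subsets of free sets are free. The two lemmas in this subsection are standard; the first reflects the matroid of a tangle~\cite{GM10}. We prove them in the form we need.

\begin{lemma}\label{lem:free}
If $U$ is free and $2\abs U<h$, then there is a set $Z_U$ with $\abs{Z_U}\le\abs U$ such that for every $u\in\beta(Z_U)$, we have $u\notin U$ and $U\cup\{u\}$ is free.
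\end{lemma}
\begin{proof}
Call $Z$ \emph{tight} if $\abs{U\setminus\beta(Z)}=\abs Z$. The empty set and the one-element subsets of $U$ are tight. Choose a tight set $Z_1$ with $D_1=\beta(Z_1)$ minimal. It suffices to show that $D_1\subseteq D_2=\beta(Z_2)$ for every tight set $Z_2$, for then $Z_U=Z_1$ works.

Let $Z_\cap=N(D_1\cap D_2)$ and $Z_\cup=N(D_1\cup D_2)$. Both are subsets of $Z_1\cup Z_2$, and $\beta(Z_1\cup Z_2)\subseteq D_1\cap D_2$. Hence $\beta(Z_\cap)\subseteq D_1\cap D_2$ and $\beta(Z_\cup)\subseteq D_1\cup D_2$. By submodularity of $\abs{N(\cdot)}$ and freeness,
\[
\abs{Z_1}+\abs{Z_2}\ge\abs{Z_\cap}+\abs{Z_\cup}\ge\abs{U\setminus\beta(Z_\cap)}+\abs{U\setminus\beta(Z_\cup)}\ge\abs{U\setminus D_1}+\abs{U\setminus D_2}.
\]
The first and last expressions are equal, so $Z_\cap$ is tight. The minimality of $D_1$ gives $D_1\subseteq D_2$.
\end{proof}

\begin{lemma}\label{lem:route}
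Let $U=\{u_1,\dots,u_q\}$ and $V=\{v_1,\dots,v_q\}$ be free sets of size $q$, possibly overlapping.
\begin{enumerate}[(1)]
\item If $h\ge q$, then $H$ has $q$ disjoint paths from $U$ to $V$.
\item If $h$ is sufficiently large in terms of $q$, then $H$ has a half-integral list of paths $Q_1,\dots,Q_q$ where $Q_i$ joins $u_i$ to $v_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\abs Z<q$, then both $U$ and $V$ meet $\beta(Z)$. So (1) follows from Menger's theorem.

For (2), let $\widehat H$ have vertex set $V(H)\times\{1,2\}$, where distinct vertices $(x,i)$ and $(y,j)$ are adjacent if $x=y$ or $xy\in E(H)$. Apply Theorem~\ref{thm:grid} with $3q$, and put $B_i=(R_i\times\{1\})\cup(K_i\times\{2\})$. These sets are disjoint, connected, and pairwise joined by edges. Let $T=(U\times\{1\})\cup(V\times\{2\})$.

Suppose that $Y\subseteq V(\widehat H)$ avoids $B_i$ and $\abs Y<2q$. Let $Z$ be the set of vertices of $H$ with both copies in $Y$. Then $R_i\subseteq\beta(Z)$. So $(\beta(Z)\times\{1,2\})\setminus Y$ is connected and meets $B_i$. The set $\beta(Z)\times\{1,2\}$ contains at least $2q-2\abs Z$ vertices of $T$ and fewer than $2q-2\abs Z$ vertices of $Y$. Hence the component of $\widehat H-Y$ containing $B_i$ meets $T$. Theorem~\ref{thm:link} gives disjoint paths joining $(u_i,1)$ to $(v_i,2)$, and their projections to $H$ contain the required paths.
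\end{proof}

\subsection{Ears at one vertex}

The second statement below is a variant of a theorem of Marx and Wollan~\cite{MW} on paths whose demand graph has no large induced matching, and the use of free sets follows their approach. We give a proof because an $s$-ear may not pass through $N(s)$.

\begin{lemma}\label{lem:ears}
For all $N$ and $t$ there is $e=e(N,t)$ with the following property. Let $s$ be a vertex of a graph $G$ such that no set of at most $e$ vertices meets all $s$-ears. Then $G$ has a half-integral list of $N$ $s$-ears. If $G[N(s)]$ has no induced $K_{t\times2}$, then $G$ has $N$ disjoint $s$-ears.
\end{lemma}
\begin{proof}
We prove both statements by induction on $N$, starting with $e(1,t)=0$. Let $e'=e(N-1,t)$. Choose $M$ so that every $16$-coloring of the pairs of an $M$-element set has a monochromatic set of size $\max(2N,t)$. Choose $h>2M$ large enough for Lemma~\ref{lem:route} with $q=N$, and let $e=h+4M+2e'+4$.

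Suppose that the required $N$ ears do not exist. Then for each $s$-ear $Q$, some $e'$ or fewer vertices meet all $s$-ears disjoint from $Q$. Let $H=G[F(s)]$, and let $Z\subseteq V(H)$ with $\abs Z<h$. Some component of $H-Z$ contains the interior of an $s$-ear. Suppose that two components do, for ears $Q$ and $Q'$. Every $s$-ear avoiding $Z$ and the ends of $Q$ and $Q'$ is disjoint from $Q$ or from $Q'$, so $\abs Z+4+2e'$ vertices meet all $s$-ears, a contradiction. Thus the component is unique, and these components form a haven $\beta$ of order $h$ in $H$.

We choose $s$-ears $a_iu_i\cdots v_ib_i$ for $i=1,\dots,M$ in turn, where possibly $u_i=v_i$. If $U$ and $V$ are the sets of vertices $u_j$ and $v_j$ chosen so far, we take the next ear to avoid $Z_U\cup Z_V$ and the ends of all previous ears. By Lemma~\ref{lem:free}, we end with free sets $U$ and $V$ of size $M$. Lemma~\ref{lem:route}(2), applied to the first $N$ ears, now proves the first statement.

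For the second, color each pair $i<j$ by the pattern of edges between $\{a_i,b_i\}$ and $\{a_j,b_j\}$, and pass to a monochromatic set of size $\max(2N,t)$. As there is no induced $K_{t\times2}$, one of the four edges is always missing. Say $a_ib_j\notin E(G)$ for all $i<j$; the other cases are the same. Lemma~\ref{lem:route}(1) links the vertices $u_i$ for the first $N$ indices to the vertices $v_j$ for the next $N$ indices. These paths extend to $N$ disjoint $s$-ears.
\end{proof}

\subsection{Setting}\label{subsec:setting}

We prove Theorems~\ref{thm:integral} and~\ref{thm:half} by induction on $k$, and the two proofs start in the same way.
\begin{itemize}
\item In the \emph{integral case}, we consider only $t$-restricted rooted graphs, and a \emph{packing} is a list of disjoint subgraphs.
\item In the \emph{half-integral case}, we consider all rooted graphs, and a \emph{packing} is a half-integral list. Here $t$ plays no role and may be fixed arbitrarily.
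\end{itemize}
A half-integral list repeats a hole at most twice, so a list of length $2k$ has $k$ distinct members. In both cases it is therefore enough to bound $\tau(G,S)$ when there is no packing of $k$ $S$-holes.

This is trivial for $k=1$. From now on let $k\ge2$, let $p$ be a bound for $k-1$, and fix $(G,S)$ with no packing of $k$ $S$-holes. We abbreviate $\tau(G',S\cap V(G'))$ to $\tau(G')$. The induction hypothesis gives
\begin{equation}\label{eq:star}
\tau(G-V(C))\le p\quad\text{for every $S$-hole $C$.}\tag{$*$}
\end{equation}
We assume that $\tau(G)$ is sufficiently large and seek a contradiction. Every threshold on $\tau(G)$ will depend only on $k$, $t$, $p$, and the other integers named in the statement. In particular, by~\eqref{eq:star}, we may assume that no $S$-hole has length four.

\section{Reduction to a regular system}\label{sec:regular}

A \emph{bundle} is a triple $(s,X,\mathcal C)$ such that $X\subseteq V(G)$, $s\in S\cap X$, and $\mathcal C$ is a list of holes through $s$ for which the graphs $C-X$, $C\in\mathcal C$, are paths and form a packing. We call $s$ the \emph{root}, $X$ the \emph{core}, and $C-X$ the \emph{lane} of $C$. Cores may be arbitrarily large.

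An \emph{$(m,N)$-system} is a sequence of bundles $(s_i,X_i,\mathcal C_i)$, $1\le i\le m$, with disjoint cores and with $N$ holes each. It is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item No lane meets any of the sets $X_j\cap N[s_j]$. If $i<j$, then the holes of $\mathcal C_j$ avoid $X_i$.
\item For $i\ne j$, the neighbors of $s_j$ on each lane of $\mathcal C_i$ are consecutive.
\item Each lane $P$ meets each core in at most two subpaths. For all but at most one of the cores $X_j$ that it meets, $P$ has an edge between $X_j$ and $N(s_j)$.
\item The system is thin or thick. It is \emph{thin} if $X_i=\{s_i\}$ for all $i$. It is \emph{thick} if for all $i$ and all $C\in\mathcal C_i$, the root $s_i$ has no neighbor on the lane of $C$, and for each $j\ne i$, the set $N(s_j)\cap V(C)$ is either $V(C)$ or a possibly empty clique.
\end{enumerate}
Regularity is preserved when we pass to a \emph{subsystem} by discarding bundles or holes. The next lemma supplies the bundles of a thick system.

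\begin{lemma}\label{lem:core}
Let $G'$ be an induced subgraph of $G$, let $s\in S$ lie on a hole of $G'$, and let $Z_s$ be a set of at most $e$ vertices meeting all $s$-ears. Let $M\ge1$, and suppose that $\tau(G')>e+2M+2p+7$. Then $G'$ has a bundle $(s,X,\mathcal C)$ with $M$ disjoint lanes in $F(s)$, and there is a set $Z$ with $\abs Z\le e+2M+3$, such that
\begin{enumerate}[(1)]
\item $Z_s\cup(X\cap N[s])\subseteq Z\subseteq Z_s\cup X$;
\item every $S$-hole of $G'-Z$ avoids $X$;
\item every edge of $G'-Z$ with exactly one end in $X$ has its other end in $N(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $G'$. Let $a$ and $b$ be the neighbors of $s$ on a hole. Put $Z_0=Z_s\cup\{a,s,b\}$ and $H=G'-(N[s]\setminus\{a,b\})$. Call a connected set $A$ of $H$ \emph{light} if there is $Y_A\subseteq A$ with $\abs{Y_A}\le M$ such that
\begin{itemize}
\item $Y_A$ contains every vertex of $A$ with a neighbor in $H-A$, and
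\item every $S$-hole of $G'-(Z_0\cup Y_A)$ avoids $A$.
\end{itemize}
The sets $\{a\}$ and $\{b\}$ are light. Choose maximal light sets $A\ni a$ and $B\ni b$. Let $X=A\cup B\cup\{s\}$ and $Z=Z_0\cup Y_A\cup Y_B$. Then (1), (2), and (3) hold.

If $A\cup B$ were connected, then $X$ would contain an $S$-hole, and (2) and~\eqref{eq:star} would give $\tau(G')\le\abs Z+p$. So $A$ and $B$ are disjoint, and no edge joins them.

Suppose that some $Y\subseteq V(H)\setminus(A\cup B)$ with $\abs Y<M$ separates $A$ from $B$ in $H$, and take $Y$ minimal. It is non-empty, since $H$ has a path from $a$ to $b$. Let $A'\supseteq A$ and $B'\supseteq B$ be components of $H-Y$. Both have neighborhood $Y$ in $H$. By maximality, neither $A'\cup Y$ nor $B'\cup Y$ is light. Hence $G''=G'-(Z_0\cup Y)$ has an $S$-hole $C_A$ meeting $A'$ and an $S$-hole $C_B$ meeting $B'$.

These holes meet distinct components $D_A\subseteq A'$ and $D_B\subseteq B'$ of $G''-N(s)$. As $Z_s$ meets all $s$-ears, the neighborhoods of $D_A$ and $D_B$ in $G''$ are cliques. So no hole of $G''$ meets both $D_A$ and $D_B$, and $(C_A-D_A)\cup(C_B-D_B)$ has at most four vertices. Every hole of $G''$ avoiding these four vertices is disjoint from $C_A$ or from $C_B$. Now~\eqref{eq:star} gives $\tau(G'')\le2p+4$, contrary to the assumption on $\tau(G')$.

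By Menger's theorem, $H-(A\cup B)$ has $M$ disjoint paths from $N(A)$ to $N(B)$. Choose them with minimal vertex sets. Each such path $P$ is induced, only its first vertex has a neighbor in $A$, and only its last vertex has a neighbor in $B$. A shortest path from $a$ to $b$ in $H[A\cup V(P)\cup B]$ therefore contains $P$, and it forms a hole with $s$. These holes form $\mathcal C$.
\end{proof}

\begin{proposition}\label{prop:regular}
For all $m$ and $N$, if $\tau(G)$ is sufficiently large, then $G$ has a regular $(m,N)$-system.
\end{proposition}
\begin{proof}
We use twice that a digraph on $(2d+1)m$ vertices with maximum out-degree at most $d$ has an independent set of size $m$. Let $m_1=(2k+1)m$ and $N_1=N+k+2m_1$. Call $s\in S$ \emph{rich} if there is a packing of $N_1$ $s$-ears. We may take these ears to be induced.

Suppose first that there are $m_1$ rich vertices $s_1,\dots,s_{m_1}$. After discarding the ears that contain one of these vertices, we have bundles with cores $\{s_i\}$ and at least $N+k$ lanes each. For each $i$, form a bipartite graph between the lanes of $\mathcal C_i$ and the other roots, joining $P$ to $s_j$ if $P$ contains an $s_j$-ear. A matching of size $k$ would give a packing of $k$ $S$-holes. Take a maximal matching, discard its lanes, and draw an arc from $i$ to $j$ for each matched root $s_j$. Keep $m$ indices spanning no arc. For distinct remaining $i$ and $j$, no lane of $\mathcal C_i$ contains an $s_j$-ear. Since lanes are induced, this gives (R2). We have found a thin regular system.

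Otherwise, let $G_1$ be obtained from $G$ by deleting the fewer than $m_1$ rich vertices. Let $e=e(N_1,t)$. By Lemma~\ref{lem:ears}, for every $s\in S\cap V(G_1)$, some set $Z_s$ of at most $e$ vertices meets all $s$-ears of $G$. Put $m_2=(2e+1)m$, and for $i=m_2,\dots,1$ define
\[
M_i=N+e+\sum_{j>i}(e+2M_j+3).
\]
For $i=1,\dots,m_2$ in turn, choose $s_i\in S$ on a hole of $G_i$ and apply Lemma~\ref{lem:core} with $M=M_i$. This gives a bundle $(s_i,X_i,\mathcal C_i)$ and a set $Z_i$, and we put $G_{i+1}=G_i-(X_i\cup Z_i)$. By part~(2) of the lemma, $\tau(G_{i+1})\ge\tau(G_i)-\abs{Z_i}$, so all steps can be carried out.

Discard every lane meeting some $Z_j$. By the choice of $M_i$, at least $N$ lanes of each bundle remain, and (R1) holds.

To verify (R3), let $P$ be a lane of $\mathcal C_i$, and let $P_j=P\cap G_j$ for $j>i$. Then $P_{i+1}=P$. Suppose that $P_j$ is a path. By parts~(1) and~(3) of the lemma, a component of $P_j[X_j]$ containing no end of $P_j$ would be the interior of an $s_j$-ear avoiding $Z_{s_j}$. So $P_j[X_j]$ consists of at most two end segments of $P_j$, and $P_{j+1}$ is a path or is empty. If $P$ meets $X_j$ and $P_{j+1}$ is non-empty, then part~(3) gives an edge of $P$ between $X_j$ and $N(s_j)$. This proves (R3).

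Finally, each $Z_{s_j}$ meets at most $e$ cores. Keep $m$ indices such that $Z_{s_j}\cap X_i=\emptyset$ for any two of them. Then for $i\ne j$, no hole $C\in\mathcal C_i$ contains $s_j$ or an $s_j$-ear. So $N(s_j)\cap V(C)$ is $V(C)$ or a clique. Thus the system is thick, and (R2) follows.
\end{proof}

\section{Half-integral case}\label{sec:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We work in the half-integral case of Subsection~\ref{subsec:setting}. Let $r=6k+1$. Let $n$ be an even integer that is sufficiently large in terms of $k$, and let $N$ be sufficiently large in terms of $n$. By Proposition~\ref{prop:regular}, $G$ has a regular $(k,N)$-system. We construct a packing of $k$ $S$-holes, which is a contradiction.

The \emph{type} of a vertex records the roots adjacent to it and the core containing it, if any. Cut each lane into maximal subpaths of constant type, called \emph{strands}. By (R2) and (R3), a lane has at most $r$ strands; we add empty ones to make exactly $r$. Index the holes of each bundle by $1,\dots,N$. For a \emph{label} $\lambda=(i,\alpha)$, let $P^\lambda_x$ be the $\alpha$th strand of the $x$th hole of $\mathcal C_i$.

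By Ramsey's theorem, there are $3kn$ indices such that, for all labels $\lambda,\lambda'$, whether $P^\lambda_x$ meets $P^{\lambda'}_y$ is the same for all $x<y$ among them. Write $\lambda\to\lambda'$ if they meet; here $\lambda=\lambda'$ is allowed. Divide these indices into an \emph{early}, a \emph{middle}, and a \emph{late} third. Assign each index to one bundle, so that each bundle receives $n$ indices from each third. In each bundle keep only the holes whose indices were assigned to it. Distinct remaining holes now have distinct indices. So if two remaining strands meet, their labels are related by $\to$.

Call a label \emph{active} if it occurs in some relation. For each component $\gamma$ of the undirected graph that $\to$ defines on the active labels, let $H'_\gamma$ be the union of the remaining strands with labels in $\gamma$. The graphs $H'_\gamma$ are disjoint from each other and from all strands with inactive labels.

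\begin{claim}\label{claim:haven}
If $\abs Z<n/2$, then the middle strands that have labels in $\gamma$ and avoid $Z$ all lie in one component $\beta_\gamma(Z)$ of $H'_\gamma-Z$.
\end{claim}
\begin{clproof}
A vertex lies in at most two strands with a given label. So each label has a strand avoiding $Z$ in each third. Suppose that $\lambda\to\lambda'$. Take an early strand $P$ with label $\lambda$ and a late strand $P'$ with label $\lambda'$, both avoiding $Z$. Then $P$ meets $P'$, every middle strand with label $\lambda$ meets $P'$, and every middle strand with label $\lambda'$ meets $P$. The claim follows since $\gamma$ is connected.
\end{clproof}

Thus $\beta_\gamma$ is a haven of order $n/2$. Let $H_\gamma$ be the component $\beta_\gamma(\emptyset)$ of $H'_\gamma$. It is a connected union of strands, so all its vertices have the same type.

Let $C$ be a middle hole of $\mathcal C_j$. We observe that no vertex $v\in N[s_j]\cap V(C)$ lies in any $H_\gamma$. If $v\in X_j$, this follows from (R1). Otherwise $v$ forms a strand by itself. Its label is inactive, because a middle strand with an active label meets $n$ strands with a common label.

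For $j=k,k-1,\dots,1$ in turn, we now choose a middle hole $C_j\in\mathcal C_j$. We maintain sets $U_\gamma$ and $V_\gamma$ that are free for $\beta_\gamma$ and initially empty. Choose $C_j$ so that its lane avoids all the sets $Z_{U_\gamma}$ and $Z_{V_\gamma}$ given by Lemma~\ref{lem:free}. This is possible since they have at most $2k^2r$ vertices in total. Traverse the path $C_j-s_j$. On reaching a vertex $u$ of some $H_\gamma$, jump to the last vertex $v$ of the path that lies in $H_\gamma$, add $u$ to $U_\gamma$ and $v$ to $V_\gamma$, and continue from the successor of $v$. Each $\gamma$ causes at most one jump on $C_j$.

We check that $u$ is a new element and that $U_\gamma$ remains free; the same argument applies to $v$. If $u$ lies on the lane of $C_j$, then it lies on a middle strand that has its label in $\gamma$ and avoids $Z_{U_\gamma}$. So $u\in\beta_\gamma(Z_{U_\gamma})$. If $u\in X_j$, then $H_\gamma$ lies in $X_j$, as its type is constant. By (R1), none of $C_{j+1},\dots,C_k$ meets $H_\gamma$. So $U_\gamma$ was empty, and $\{u\}$ is free.

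When all holes have been chosen, apply Lemma~\ref{lem:route}(2) to each $\gamma$ to replace its jumps by a half-integral list of paths in $H_\gamma$. If $C_j$ has a jump in $H_\gamma$, then $H_\gamma$ lies in $F(s_j)$, again because its type is constant. So the traversed parts of $C_j-s_j$ and the replacement paths form an $s_j$-ear $Q_j$.

A vertex of $H_\gamma$ is used only by replacement paths, and hence at most twice. Any other vertex lies in at most one core. It also lies on at most one chosen lane, because intersecting middle strands belong to some $H_\gamma$. So the sets $V(Q_j)\cup\{s_j\}$ form a half-integral list, and each of them contains an $S$-hole.
\end{proof}

\section{Reduction to a tame system}\label{sec:tame}

In this section and the next, we work in the integral case. So the lanes of a bundle are disjoint. A system is \emph{tame} if the following hold.
\begin{enumerate}[(T1)]
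\item No lane meets a core.
\item Each lane has at most six vertices adjacent to roots.
\item For $i\ne j$, the neighbors of $s_j$ on each hole of $\mathcal C_i$ are consecutive.
\end{enumerate}

\begin{proposition}\label{prop:tame}
For all $m$ and $N$, if $\tau(G)$ is sufficiently large, then $G$ has a tame $(m,N)$-system.
\end{proposition}
\begin{proof}
We may assume that $m\ge2k+p+6$ and that $N$ is large in terms of $k$ and $p$. Start with a much larger regular system, and orient every lane. If $P$ is a lane of $\mathcal C_i$ and $s_j$, $j\ne i$, has a neighbor on $P$, let $x_j(P)$ and $y_j(P)$ be its first and last neighbors on $P$. For distinct lanes $P,P'$ of $\mathcal C_i$ and indices $j,l\ne i$, consider the following questions.
\begin{itemize}
\item Does $P$ meet $X_j$? Does $s_j$ have a neighbor on $P$?
\item In what order, with what equalities, do $x_j(P),y_j(P),x_l(P),y_l(P)$ and the ends of $P$ occur?
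\item Is $x_j(P)$ adjacent to $x_j(P')$? Is $y_j(P)$ adjacent to $y_j(P')$?
\end{itemize}
Apply Ramsey's theorem first to the lanes of each bundle and then to triples of bundles. We obtain a regular $(3m,N)$-system in which the answers depend only on the relative order of $i,j,l$, and in which the roots are pairwise adjacent or pairwise non-adjacent.

Fix $i$ with $m<i\le2m$, and let $J$ be $\{j:j>i\}$ or $\{j:j<i\}$. In the following two claims, we assume that the roots indexed by $J$ have neighbors on the lanes of $\mathcal C_i$. Each of the sequences $(x_j(P))_{j\in J}$ and $(y_j(P))_{j\in J}$ is then constant or strictly monotone along $P$.

For $j\in J$, the \emph{front $j$-part} of a lane $P$ of $\mathcal C_i$ consists of the vertices before $x_j(P)$, and its \emph{back $j$-part} of those after $y_j(P)$. By (R2), their union is $V(P)\cap F(s_j)$. Call the front side \emph{fixed} if $x_j(P)$ is independent of $j\in J$ and is not the first vertex of $P$. Define this symmetrically for the back side. Let $J'$ be obtained from $J$ by removing its $k$ smallest and $k$ largest elements.

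\begin{claim}\label{claim:parts}
Let $j\in J'$, and consider a side that is not fixed. Either every two $j$-parts on this side are joined by an edge, or every hole of $\mathcal C_j$ meets at most $5k(k+1)$ of them.
\end{claim}
\begin{clproof}
By symmetry, consider the front side. If $x_l(P)$ is independent of $l$, then the parts are empty. So the sequence is strictly monotone. For $l,l'\in J$, write $l\prec l'$ if $x_l(P)$ precedes $x_{l'}(P)$. If $x_l(P)$ and $x_l(P')$ are adjacent for distinct lanes, then any $l\prec j$ gives the first outcome. So assume that they are non-adjacent.

Let $l\prec l'$. If the roots are non-adjacent, then $s_l$ and the subpaths from $x_l$ to $x_{l'}$ of two lanes form an $s_{l'}$-ear. Using $2k$ roots and $2k$ lanes, we get $k$ disjoint $S$-holes. So the roots are adjacent. If $y_l(P)$ strictly precedes $x_{l'}(P)$, then $s_l$ and the subpath of $P$ between these two vertices form an $s_{l'}$-ear, and again we get $k$ disjoint $S$-holes. So by (R2),
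\begin{equation}\label{eq:cover}
\text{$s_l$ is adjacent to all vertices of $P$ from $x_l(P)$ to $x_{l'}(P)$ whenever $l\prec l'$.}
\end{equation}

The root $s_j$ is adjacent to $s_i$ and to $x_j(P)$, but not to $x_l(P)$ for $l\prec j$. This is impossible in a thick system, so the system is thin.

Suppose that a hole of $\mathcal C_j$, and hence its lane $Q$, meets more than $5k(k+1)$ front $j$-parts. Choose $j\prec l_1\prec\dots\prec l_k$, and delete from $Q$ all neighbors of $s_{l_1},\dots,s_{l_k}$. By (R2), at most $k+1$ subpaths remain, and no vertex of a front $j$-part is deleted. So one remaining subpath $Q'$ meets the front $j$-parts of $5k$ lanes. Let $H$ be the union of $Q'$ and the front $l_1$-parts of these lanes, and call the last vertices of these parts \emph{terminals}.

The graph $H$ is connected and has maximum degree at most four. In a rooted spanning tree of $H$, a lowest vertex with at least two terminals among its descendants, itself included, has at most five. Removing such subtrees one at a time, we find $k$ disjoint paths in $H$, each joining two terminals. Extend the $q$th path at both ends along the corresponding lanes, up to their vertices $x_{l_q}$. By~\eqref{eq:cover}, the added vertices lie in $N(s_{l_1})$ and so avoid $H$. The extended paths are disjoint, and the $q$th is an $s_{l_q}$-ear. This gives $k$ disjoint $S$-holes, a contradiction.
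\end{clproof}

\begin{claim}\label{claim:fixed}
If the holes of the bundles indexed by $J$ avoid $X_i$, then some side is fixed.
\end{claim}
\begin{clproof}
Suppose not. We find a hole of $\mathcal C_i$ that violates~\eqref{eq:star}. Let $\mathcal D$ consist of $p+1$ holes from each of $p+1$ bundles indexed by $J'$. A set of at most $p$ vertices avoids the core of one of these bundles and one of its $p+1$ chosen lanes. So it avoids a member of $\mathcal D$.

For each $D\in\mathcal D$, say $D\in\mathcal C_j$, we mark some lanes of $\mathcal C_i$. Let $Q=D-s_j$, with first vertex $a$ and last vertex $b$. Here a part means a $j$-part, and a side is \emph{linked} if it satisfies the first outcome of Claim~\ref{claim:parts}.
\begin{itemize}
\item Mark the lanes containing $a$ or $b$, and those whose part on a side that is not linked meets $Q$.
\item For each linked side, order the parts met by $Q$ according to their last vertices on $Q$. Mark the lanes of the final $p+1$ parts, or of all of them if there are fewer. Call the last vertex of $Q$ in each of these parts an \emph{exit}.
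\item For each vertex $w$ that is $a$ or an exit, and for each linked side, mark the lanes of the first $p+1$ distinct parts on this side met by $wQb$, or of all of them if there are fewer.
\end{itemize}
The total number of marked lanes is bounded in terms of $k$ and $p$. So some $C\in\mathcal C_i$ has an unmarked lane $P$.

Let $\abs Z\le p$, choose $D\in\mathcal D$ avoiding $Z$, and use the notation above. Let $W$ be the subgraph induced by $(F(s_j)\cup\{a,b\})\setminus(V(C)\cup Z)$. Among $a$ and the exits, let $w$ be the last on $Q$ that is reachable from $a$ in $W$. Suppose that $wQb$ meets $P$, and let $z$ be its first vertex in $P$. Then $z$ belongs to a part on a linked side. Since $P$ is unmarked, $wQz$ meets $p+1$ other parts on this side, and one of them avoids $Z$. For the same reason, $p+1$ other parts on this side have exits after $z$, and one of these avoids $Z$. The two parts so chosen lie in $W$ and are equal or joined by an edge. So an exit after $z$ is reachable from $a$, contrary to the choice of $w$.

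Hence $wQb$ avoids $P$. It also avoids $X_i$ and $Z$, so $W$ contains an $s_j$-ear. Thus $G-V(C)-Z$ has an $S$-hole for every such $Z$, contradicting~\eqref{eq:star}.
\end{clproof}

We now drop the assumption that the roots indexed by $J$ have neighbors on the lanes of $\mathcal C_i$. Call $J$ \emph{confined} if, for every $C\in\mathcal C_i$, these roots all have the same set of at most two neighbors on the lane of $C$, and the neighbors of each of them on $C$ are consecutive.

\begin{claim}\label{claim:confined}
If the holes of the bundles indexed by $J$ avoid $X_i$, then $J$ is confined or $G$ has a tame $(m,N)$-system.
\end{claim}
\begin{clproof}
If the roots indexed by $J$ have no neighbors on the lanes of $\mathcal C_i$, then $J$ is confined by (R4). Otherwise, by Claim~\ref{claim:fixed} and symmetry, the front side is fixed. Write $x(P)$ for the common value of $x_j(P)$.

Suppose that the roots are non-adjacent. As no $S$-hole has length four, at most one root indexed by $J$ has three or more neighbors on $P$. Since $\abs J\ge4$, the sequence $(y_j(P))_{j\in J}$ cannot be strictly monotone. So it is constant, and the common set of neighbors has size at most two. By (R4), $J$ is confined.

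Suppose now that the roots are adjacent. Each $s_j$, $j\in J$, is adjacent to $s_i$ and to $x(P)$, but not to the first vertex of $P$. So the system is thin. If $x(P)$ is the last vertex of $P$, then $J$ is confined. We are left with the case that $x(P)$ is internal.

Choose two sets $I^*$ and $J^*$ of $m$ indices each, where all of $J^*$ lies on the same side of all of $I^*$ as $J$ does of $i$. By uniformity, on every lane $P$ of a bundle indexed by $I^*$, the roots indexed by $J^*$ have a common first neighbor $x(P)$, which is internal. Match $I^*$ with $J^*$. For each matched pair $(l,j)$, take the bundle with root $s_j$ and core $\{s_l,s_j\}$ whose lanes are the initial segments, up to $x(P)$, of the lanes $P$ of $\mathcal C_l$. Each segment forms a hole with $s_l$ and $s_j$. The neighbors of any other new root on this hole are $s_l$, $s_j$, and $x(P)$. So the new system is tame.
\end{clproof}

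We may assume that the second outcome of Claim~\ref{claim:confined} never occurs. By (R1), the set $\{j:j>i\}$ is confined. By (R3), a lane of $\mathcal C_i$ then meets at most five cores $X_j$ with $j>i$. There are more than five such cores, so by uniformity no lane of any bundle meets a later core. Together with (R1), this gives (T1). Claim~\ref{claim:confined} now applies to $\{j:j<i\}$, which is therefore confined too.

This holds for every $i$ with $m<i\le2m$. These $m$ bundles satisfy (T3). Each of their lanes has at most two vertices adjacent to earlier roots, two adjacent to later roots, and two adjacent to its own root. So they form a tame system.
\end{proof}

\section{Tame case}\label{sec:final}

We first treat the configuration to which a tame system will be reduced.

\begin{lemma}\label{lem:fan}
Let $m$ be sufficiently large in terms of $k$ and $t$. Let $L_1,\dots,L_m$ be disjoint induced paths of $G$, and let $s_i\in S$ be an internal vertex of $L_i$. Let $R\subseteq\bigcap_iF(s_i)$ be disjoint from these paths. For each $i$, let $u_i\ne v_i$ be vertices of $R$ adjacent to the first and the last vertex of $L_i$, respectively. Suppose that $\{u_1,\dots,u_m\}$ and $\{v_1,\dots,v_m\}$ have size $m$ and are free, respectively, for havens $\beta^-$ and $\beta^+$ of order at least $m$ in $G[R]$. Then $G$ has $k$ disjoint $S$-holes in each of the following cases.
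\begin{enumerate}[(1)]
\item For all $i<j$, the vertex $s_i$ has no neighbor on $L_j$.
\item For all $i\ne j$, the vertex $s_i$ has a neighbor on $L_j$, and $\beta^-=\beta^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Proof of (1)) Add to $G[R]$ a set $S'$ of new vertices $s'_1,\dots,s'_m$, where $s'_i$ is adjacent to $u_i$ and $v_i$. Let $Z$ be a set of at most $z$ vertices of this graph, with $z$ as in Theorem~\ref{thm:scycle}. At least $m-3z\ge2$ indices satisfy $s'_i\notin Z$, $u_i\in\beta^-(Z\cap R)$, and $v_i\in\beta^+(Z\cap R)$. So some $S'$-cycle avoids $Z$. Hence there are $k$ disjoint $S'$-cycles. Replace each $s'_i$ by $L_i$ to obtain disjoint cycles of $G$. If $i$ is the least index used by such a cycle, then deleting $s_i$ from it leaves an $s_i$-ear.

\medskip
(Proof of (2)) For $i\ne j$, call a pair in $\{u_i,v_i\}\times\{u_j,v_j\}$ \emph{good} if, for every path $Q$ in $G[R]$ joining it, the vertex set of $L_i\cup L_j\cup Q$ contains an $S$-hole. By Ramsey's theorem, we may assume that which of the four pairs are good is the same for all $i<j$. If one of them is good, use Lemma~\ref{lem:route}(1) to link the corresponding vertices for the first $k$ indices to those for the next $k$ indices. This gives $k$ disjoint $S$-holes. So assume that no pair is good.

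Let $a_i$ and $b_i$ be the predecessor and successor of $s_i$ on $L_i$. Let $x_{ij}$ and $y_{ij}$ be the first and last neighbors of $s_i$ on $L_j$.

\begin{claim}\label{claim:nonedge}
For $i\ne j$, the vertices $x_{ij}$ and $y_{ij}$ are distinct and non-adjacent.
\end{claim}
\begin{clproof}
Let $L$ be the possibly empty part of $L_j$ before $x_{ij}$. Take a path $Q$ showing that $(u_i,u_j)$ is not good. Then $L$, $Q$, and the part of $L_i$ before $a_i$ form a connected subset of $F(s_i)$ with neighbors $a_i$ and $x_{ij}$. The vertex set of $L_i\cup L_j\cup Q$ contains no $s_i$-ear. So $x_{ij}$ is adjacent to $a_i$, and $L$ has no neighbor on $L_i$ from $b_i$ onwards. The same argument for $(v_i,u_j)$ shows that $x_{ij}$ is adjacent to $b_i$, and that $L$ has no neighbor on $L_i$ up to $a_i$. Thus $x_{ij}$ is the first vertex of $L_j$ with a neighbor on $L_i$. Symmetrically, $y_{ij}$ is the last.

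Exchanging $i$ and $j$, we see that the vertex $x_{ji}$ of $L_i$ is adjacent to $a_j$ and $b_j$. So the subpath $x_{ij}L_jy_{ij}$ contains $a_j$, $s_j$, and $b_j$. The claim follows since $L_j$ is induced.
\end{clproof}

By Ramsey's theorem, we may assume that the pattern of edges between $\{x_{ij},y_{ij}\}$ and $\{x_{il},y_{il}\}$ is the same for all $i<j<l$. If all four edges are present, then by Claim~\ref{claim:nonedge}, the vertices $x_{1j},y_{1j}$ with $2\le j\le t+1$ induce $K_{t\times2}$ in $N(s_1)$. This is impossible as $(G,S)$ is $t$-restricted.

So one edge is always missing. Say it is $x_{ij}y_{il}$; the other cases are the same. By Lemma~\ref{lem:route}(1), there are disjoint paths $Q_1,\dots,Q_k$ in $G[R]$ from $\{u_{k+1},\dots,u_{2k}\}$ to $\{v_{2k+1},\dots,v_{3k}\}$. If $Q_i$ joins $u_j$ to $v_l$, extend it along $L_j$ to $x_{ij}$ and along $L_l$ to $y_{il}$. The result is an $s_i$-ear. These $k$ ears are disjoint and avoid $s_1,\dots,s_k$.
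\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We work in the integral case of Subsection~\ref{subsec:setting}, and we obtain a contradiction by finding $k$ disjoint $S$-holes. By Proposition~\ref{prop:tame}, $G$ has a tame system with as many bundles and holes as we wish. We shall pass to subsystems a bounded number of times. We start large enough to end with an $(m+2,N)$-system, where $m$ is as in Lemma~\ref{lem:fan} and $N>2m$.

Orient each lane and cut it into \emph{pieces}: the single vertices adjacent to roots, and the components left when those vertices are deleted. By (T2), there are at most $13$ pieces. Number them along the lane, and keep them unchanged when passing to subsystems. Apply the bipartite Ramsey theorem to every pair of bundles, and then Ramsey's theorem to the bundles. We may assume that, for $i<j$, whether piece $\alpha$ of a lane of $\mathcal C_i$ meets piece $\alpha'$ of a lane of $\mathcal C_j$ depends only on $(\alpha,\alpha')$. If they meet, call both $\alpha$ and $\alpha'$ \emph{busy}.

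If no number is busy, then by (T1) holes from different bundles are disjoint, and we are done. So let $\alpha^-$ and $\alpha^+$ be the least and the greatest busy number. A piece with a busy number meets at least $N$ disjoint lanes. It is therefore not a single vertex, and so it contains no neighbor of a root.

For $C\in\mathcal C_i$, let $T(C)$ be the subpath of its lane from the first vertex $u(C)$ of piece $\alpha^-$ to the last vertex $v(C)$ of piece $\alpha^+$. Let $L(C)=C-V(T(C))$, oriented so that its first vertex is adjacent to $u(C)$. Then $L(C)$ is an induced path with $s_i$ as an internal vertex. It is disjoint from all holes of other bundles and from all paths $T(C')$. Passing to a subsystem once more, we may assume that whether $s_j$ has a neighbor on $L(C)$, for $C\in\mathcal C_i$ and $j\ne i$, depends only on whether $i<j$.

Number the bundles $0,\dots,m+1$. Let $R$ be the set of vertices of the paths $T(C)$ that are adjacent to no root. Let $\alpha$ be busy, and let $Z\subseteq R$ with $\abs Z<N$. Some piece in bundle $0$ or bundle $m+1$ lies in $R\setminus Z$ and meets piece $\alpha$ of every lane of bundles $1,\dots,m$. So those of the latter pieces that avoid $Z$ all lie in one component of $G[R]-Z$. For $\alpha=\alpha^-$ and $\alpha=\alpha^+$, these components define havens $\beta^-$ and $\beta^+$ of order $N$ in $G[R]$.

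By Lemma~\ref{lem:free}, we can choose $C_i\in\mathcal C_i$ for $i=1,\dots,m$ in turn so that the vertices $u_i=u(C_i)$ are distinct and form a free set for $\beta^-$, and the vertices $v_i=v(C_i)$ are distinct and form a free set for $\beta^+$. Indeed, at each step the new lane only has to avoid at most $2m$ given vertices. Put $L_i=L(C_i)$.

If some $s_j$ has no neighbor on some $L_i$, then Lemma~\ref{lem:fan}(1) applies, after reversing the order of the indices if necessary. Otherwise every root has a neighbor on every path $L(C)$. No root is adjacent to $u(C)$ or $v(C)$, so (T3) implies that no root has a neighbor on $T(C)$. Thus every $T(C)$ lies in $G[R]$. Whenever $\abs Z<N$, some $T(C)$ with $C\in\mathcal C_1$ avoids $Z$, and it meets both $\beta^-(Z)$ and $\beta^+(Z)$. Hence $\beta^-=\beta^+$, and Lemma~\ref{lem:fan}(2) applies. In both cases, $G$ has $k$ disjoint $S$-holes.
\end{proof}

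\section{Concluding notes}

We have shown that $S$-holes fail the Erd\H{o}s--P\'osa property, that they fail it only in the presence of large cocktail party graphs, and that they always have the half-integral property. The true bounds remain open. Cubic graphs of logarithmic girth show that the functions in Theorems~\ref{thm:integral} and~\ref{thm:half} must be $\Omega(k\log k)$, the former for $t\ge2$.

\begin{question}
Does Theorem~\ref{thm:integral} hold with $f(k,t)=\mathcal{O}(k\log k)$ for each fixed $t$? Does Theorem~\ref{thm:half} hold with a polynomial $g$?
\end{question}

By Theorem~\ref{thm:integral}, the problem of Kang, Kwon, and Lee has a finite answer for $S$-holes in graphs with no induced $C_4$. Subdividing the edges of their example~\cite{KKL} shows that this answer is at least four.

\begin{question}
What is the largest value of $\tau(G,S)$ over rooted graphs with no induced $C_4$ and with $\mu(G,S)=1$?
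\end{question}

\end{document}
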